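# Toric generation of the Gromov–Witten series of Calabi–Yau fivefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brini and Schuler expect the all-genus equivariant Gromov–Witten series of a Calabi–Yau fivefold to be a rational function on the acting torus. We prove that this series lies in the field generated by the Taylor coefficients of the series of two explicit families of toric fivefolds. We assume that the fivefold is projective over an affine variety with proper fixed locus, and that each fixed component is a curve or deforms to a toric variety with split normal bundle. There is no GKM hypothesis: invariant curves may move in families, break, and have arbitrary isotropy. For all such actions the rationality conjecture therefore follows from its toric case, which we do not prove.

## 1. Introduction

### 1.1. Motivation

Let $Z$ be a smooth Calabi–Yau fivefold and $\mathsf T$ a torus fixing its volume form. Brini and Schuler [BS] proposed that the series
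$$\mathsf{GW}_\beta(Z,\mathsf T)=\sum_{g\ge0}\int_{[\overline M_g(Z,\beta)]^{\rm virt}_{\mathsf T}}1$$
compute the membrane index of Nekrasov and Okounkov [NO]. For $Z=X\times\mathbb C^2$ they are the refined Gromov–Witten invariants of the threefold $X$. No moduli space of membranes is known in general, so the proposal is tested through its numerical consequences. The first is the following.

**Conjecture R** ([BS, Conj. 7.1] for $X\times\mathbb C^2$; [Sc] and [HS, Conj. B] in general). *For $\beta\neq0$, the series $\mathsf{GW}_\beta(Z,\mathsf T)$ is the Chern character of a rational function in the square roots of the characters of $\mathsf T$.*

The conjecture is verified in [BS] for two local curves with special torus actions, and for local del Pezzo surfaces in the Nekrasov–Shatashvili limit. Schuler [Sc] proved it, together with integrality, for skeletal, locally anti-diagonal actions. Holmes and Schuler [HS] tested it on GKM spaces. Giacchetto, Pandharipande and Schuler [GPS] conjectured formulas for the first cases of the toric vertex.

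The vertex methods of these papers need the compact invariant curves to be isolated. This typically fails for a circle action, and for higher-rank tori when tangent weights are parallel. A general $Z$ has no larger torus from which to specialise.

Nor can one argue term by term in the localisation formula. According to [GPS], already the one-pointed vertex should be a divergent series. Rationality must come from cancellations between different fixed points, across singular families of broken orbits. This paper shows that the cancellations which occur on toric fivefolds force all the others.

### 1.2. Setup

Throughout, $Z$ is a smooth complex Calabi–Yau fivefold, projective over an affine variety. A non-trivial torus $\mathsf T$ acts faithfully on $Z$, fixes the volume form, and has proper fixed locus. Curve classes are taken up to numerical equivalence.

Let $\mathsf A_{\mathsf T}$ be the field of formal sums $\sum_{d\ge d_0}f_d$, where $f_d$ is a homogeneous rational function of degree $d$ on $\operatorname{Lie}\mathsf T$, defined over $\mathbb Q$. The genus $g$ invariant has degree $2g-2$, so $\mathsf{GW}_\beta(Z,\mathsf T)\in\mathsf A_{\mathsf T}$.

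Fix $\mathsf S=(\mathbb C^\times)^4$. Section 2.2 defines two families of quasi-projective toric Calabi–Yau fivefolds, the *stars* and the *double strips*, both assembled from copies of $\mathcal A_n\times\mathbb C^3$. A *basic series* is a series $\mathsf{GW}_\beta(Y,\mathsf S)$ of one of them, for any identification of its Calabi–Yau torus with $\mathsf S$.

Given a homomorphism $\varphi:\mathsf T\to\mathsf S$, evaluate a basic series at $d\varphi(\epsilon)+s$ and expand in $s\in\operatorname{Lie}\mathsf S$. After multiplication by a product of linear forms in $s$, the result lies in $\mathsf A_{\mathsf T}[[s]]$ (Lemma 2.1).

**Definition 1.1.** The *toric field* $\mathsf K_{\mathsf T}\subset\mathsf A_{\mathsf T}$ is generated by the coefficients of all these power series.

**Definition 1.2.** A fixed component $F$ with normal bundle $N$ is *admissible* if one of the following holds.

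* $F$ is a curve.
* $(F,N)$ is equivariantly deformation equivalent, keeping $\det N=K_F$, to a projective toric variety with a sum of line bundles.

Isolated fixed points are admissible.

### 1.3. Main statements

**Theorem A** (= Theorem 5.4). *If every fixed component is admissible, then $\mathsf{GW}_\beta(Z,\mathsf T)\in\mathsf K_{\mathsf T}$ for all $\beta\ne0$.*

The normal weights of a fixed component sum to zero and span the characters of $\mathsf T$. The hypothesis therefore holds in each of these cases:

1. the fixed locus has dimension at most one, for a torus of any rank;
2. $\mathsf T$ has rank at least three;
3. $\mathsf T$ has rank two and the fixed surfaces are rational.

In the third case the three normal weights of a fixed surface are distinct, so its normal bundle splits.

**Corollary B.** *Let $(Z,\mathsf T)$ be as in Theorem A.*

1. *If Conjecture R holds for stars and double strips, then it holds for $(Z,\mathsf T)$.*
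2. *If the basic series are germs of meromorphic functions at the origin, then so is $\mathsf{GW}_\beta(Z,\mathsf T)$.*

### 1.4. Context and implications

**1.4.1. Relation to earlier work.** Localisation expresses the invariants of a variety with a circle action through its fixed loci and its spaces of orbits; see [GP, MM]. The difficulty here lies in the sum over all genera.

In spirit, Theorem A is closest to Pardon's reduction of curve counts on threefolds with nef anticanonical class to local curves [Pa]. The proofs are unrelated. Capping the legs of a vertex goes back to [LLLZ, MOOP]. We also use Lerman's cuts [Le], variation of GIT quotients [Th], and the degeneration methods for target curves of [OP, BP].

**1.4.2. The method.** Cutting $Z$ along the levels of a moment map writes its series as a product of operators, one for each critical level. They act between the Fock spaces of the quotients $D$, which are Calabi–Yau orbifolds of dimension four.

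We do not construct a basis in which these operators are rational. We use descent instead: an element $a\in\mathsf A_{\mathsf T}$ lies in $\mathsf K_{\mathsf T}$ exactly when $a\otimes1=1\otimes a$ in $\mathsf A_{\mathsf T}\otimes_{\mathsf K_{\mathsf T}}\mathsf A_{\mathsf T}$.

Toric geometry supplies a canonical operator comparing the two sides at a fixed point of a toric quotient. The main step determines its poles, by running the Euclidean algorithm along weighted projective lines. The poles show that the operator is given by characteristic classes of isotropy strata. It therefore exists on every quotient $D$, and the product telescopes.

**1.4.3. What remains open.** Theorem A is unconditional, but it does not by itself establish Conjecture R: the rationality of the basic series is not proved here. We also do not treat general fixed surfaces and threefolds, the location of the poles, or integrality.

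### 1.5. Organisation of the paper

Section 2 puts a rational structure on the legs of the toric vertex. Section 3 derives the cut formula. Section 4 constructs the descent operator. Section 5 shows that it passes through admissible fixed components, and proves the main statements.

## 2. Toric fivefolds

### 2.1. Expansions

**Lemma 2.1.** *Let $Y$ be a smooth quasi-projective toric Calabi–Yau fivefold. Then $\mathsf{GW}_\beta(Y,\mathsf S)$ becomes a power series after multiplication by a product of linear forms.*

*Proof.* There are finitely many invariant cycles $\gamma$ of class $\beta$, and each is an isolated fixed point of the Chow variety. On an invariant affine neighbourhood, $\gamma$ is therefore cut out, as a set, by eigenfunctions of non-zero weight. Multiplying the contribution of $\gamma$ by the product of these weights gives the integral of a class with proper support. This is a polynomial in every genus. ∎

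Fix $\varphi:\mathsf T\to\mathsf S$. Call $f\in\mathsf A_{\mathsf S}$ *tame* if, after multiplication by one product of linear forms, the denominators of its components are products of linear forms which are non-zero on $\mathsf T$. For tame $f$, put
$$\hat f=f(d\varphi(\epsilon)+s)\in\operatorname{Frac}\mathsf A_{\mathsf T}[[s]].$$
This is an injective ring homomorphism. Let $\mathsf k\subset\mathsf A_{\mathsf S}$ be the field generated by the basic series. Then $f\mapsto\hat f$ extends to an embedding $\mathsf k\to\operatorname{Frac}\mathsf K_{\mathsf T}[[s]]$.

### 2.2. Vertices and strips

A *vertex* is a tuple $\epsilon=(\epsilon_0,\dots,\epsilon_4)$ of characters of $\mathsf S$ which sum to zero and generate the character lattice. A *flag* $f$ is a vertex with a distinguished leg, which we number $0$. Its Fock space is $\mathcal F_f=\mathsf A_{\mathsf S}[x_1,x_2,\dots]$, with $\deg x_\mu=\mu$. The degree $d$ part has dimension $p(d)$, the number of partitions of $d$.

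Put $\Lambda(\epsilon)=\sum_k(-1)^k\lambda_k\epsilon^{g-k-1}$. The vertex term is
$$V(\epsilon)=\exp\sum_{g\ge0,\,m\ge1}\frac1{m!}\sum_{i_a,\mu_a}\prod_{a=1}^m x_{i_a,\mu_a}\int_{\overline M_{g,m}}\frac{\prod_i\Lambda(\epsilon_i)}{\prod_a(\epsilon_{i_a}/\mu_a-\psi_a)}.\tag{2.1}$$
The unstable integrals of $1/(\zeta-\psi)$ and $1/((\zeta_1-\psi_1)(\zeta_2-\psi_2))$ are $\zeta$ and $1/(\zeta_1+\zeta_2)$.

Two flags $f,f^*$ *match* if $\epsilon_0^*=-\epsilon_0$ and $\epsilon_j^*\equiv\epsilon_j$ modulo $\mathbb Z\epsilon_0$. They are then the two ends of a toric edge. The edge terms define a perfect Wick pairing between $\mathcal F_f$ and $\mathcal F_{f^*}$, which pairs $x_\mu$ only with $x_\mu$. Up to rational constants, its entries are products of powers of the forms
$$\epsilon_0,\qquad\epsilon_j+c\,\epsilon_0\quad(c\in\mathbb Q).\tag{2.2}$$
By [GP], the disconnected series of a toric fivefold is the contraction of its vertex terms by these pairings.

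Given a flag $f$ and $j\ne0$, form the chain of $m$ vertices of $\mathcal A_{m-1}\times\mathbb C^3$ which begins at the vertex of $f$. The surface is tangent there to the directions $0$ and $j$, and the chain leaves along leg $j$. Contract the chain, leave leg $0$ open, and set all other leg variables to zero. This gives the *strip*
$$\Psi_{f,j}\in\widehat{\mathcal F}_f[[Q_1,\dots,Q_{m-1}]].$$
By its *coefficients* we mean the homogeneous parts of its coefficients in the Novikov variables $Q_i$.

A *double strip* consists of two strips joined at matching flags. A *star* is $\mathbb C^5$ with each axis $i$ continued into a chain of type $\mathcal A$ in some coordinate plane $(i,j)$.

Both are quasi-projective toric varieties. For a star, the new rays are $e_j+n(e_j-e_i)$ with $1\le n\le m$, and different chains lie in different orthants. The function $\sum_i\max(-x_i,0)$, perturbed by a small multiple of $n^2$, is strictly convex on the fan. For a double strip, the chains lie in the two half-spaces bounded by $x_0=0$, and one perturbs $|x_0|$ in the same way.

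In both cases the edge classes are linearly independent. The contribution of each choice of edge degrees therefore lies in $\mathsf k$.

**Lemma 2.2.** *Suppose that $\epsilon_0+\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4$ are non-zero on $\mathsf T$, and let $f^*=(-\epsilon_0,\epsilon_1+2\epsilon_0,\epsilon_2,\epsilon_3,\epsilon_4)$. The pairings of the degree $d$ coefficients of $\Psi_{f,1}$ and $\Psi_{f^*,1}$ have expansions in $\mathsf A_{\mathsf T}[[s]]$. For $m>d$, their matrix has rank $p(d)$ at $s=0$.*

*Proof.* The double strip is $\mathcal A_{2m-1}\times\mathbb C^3$. Its connected invariants are polynomials divided by $\epsilon_2\epsilon_3\epsilon_4$, which gives the first claim. Now set $s=0$.

Let $Q_0$ record the middle edge, and put $X=(1,Q_1,Q_1Q_2,\dots)$, with $X^*$ defined likewise for the other strip. Let $\Phi$ be the part of the connected potential of positive degree in $Q_0$. The remaining part contributes an invertible factor for each strip, and does not affect ranks. By [BG], the genus zero term of $\Phi$ is
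$$\pm\frac{\epsilon_0+\epsilon_1}{\epsilon_2\epsilon_3\epsilon_4}\sum_{k\ge1}\frac{Q_0^k}{k^3}\,p_k(X)\,p_k(X^*),$$
where the $p_k$ are power sums.

Since $p_1(X),\dots,p_d(X)$ are algebraically independent, there are commuting derivations $\partial_k$ of $\mathbb Q(Q_1,\dots,Q_{m-1})$ with $\partial_kp_l(X)=\delta_{kl}$ for $k,l\le d$. Work modulo $Q_0^{d+1}$, and let $\nu$ be a partition with $|\nu|\le d$. The component of lowest equivariant degree in $e^{-\Phi}\partial_\nu e^\Phi$ is a non-zero multiple of $Q_0^{|\nu|}p_\nu(X^*)$. Hence the series $\partial_\nu e^\Phi$ are linearly independent over $\operatorname{Frac}\mathsf A_{\mathsf T}[[Q_1,\dots,Q_{m-1}]]$.

If the pairing matrix in degree $n$ has rank $N_n$, these series lie in a space of dimension $\sum_{n\le d}N_n$. As $N_n\le p(n)$, equality holds for every $n\le d$. ∎

### 2.3. Rational structures

Call a form in (2.2) *resonant* if it vanishes on $\mathsf T$.

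**Proposition 2.3.** *Each $\mathcal F_f$ has a canonical graded $\mathsf k$-form with the following properties.*

1. *All edge pairings and all vertex terms are defined over $\mathsf k$.*
2. *If $\epsilon_0$ is non-zero on $\mathsf T$, then in each degree the $\mathsf k$-form has a basis whose matrix $C$, relative to the monomials, is tame. The entries of $\hat C$ and $\hat C^{-1}$ lie in $\mathsf A_{\mathsf T}[[s]]$ with only the resonant forms inverted.*

*Proof.* By Lemma 2.2 for $\mathsf T=\mathsf S$, the coefficients of the strips $\Psi_{f,j}$ span $\mathcal F_f$ as $m$ varies. Their pairings with the coefficients of any strip at any matching flag lie in $\mathsf k$. So the $\mathsf k$-spans of the two families are mutually dual $\mathsf k$-forms. In particular, they do not depend on $j$.

Pairing $V(\epsilon)$ with five strips gives the series of a star. This proves (1).

For (2), we may replace $\epsilon_j$ by $\epsilon_j+n_j\epsilon_0$, where $\sum n_j=0$. Indeed, pairing with a common matching flag identifies the two Fock spaces and their $\mathsf k$-forms, and this identification is diagonal with entries built from (2.2). We may thus assume that some cocharacter of $\mathsf T$ is positive on $\epsilon_0,\epsilon_1$ and non-zero on $\epsilon_2,\epsilon_3,\epsilon_4$.

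All edge weights in the double strip of Lemma 2.2 are then non-zero on $\mathsf T$. Only edge weights occur to unbounded order in the denominators, so the coefficients of both strips are tame. Their other denominators are $\epsilon_2,\epsilon_3,\epsilon_4$ and combinations of $\epsilon_0,\epsilon_1$.

Choose $p(d)$ coefficients of each strip whose pairing matrix is invertible at $s=0$, and let $C,C^*$ be their matrices. If $E$ is the edge pairing, then $\hat C^{*t}\hat E\hat C$ is invertible over $\mathsf A_{\mathsf T}[[s]]$. This gives the claim for $\hat C^{-1}$. ∎

## 3. Cutting along a circle action

From now on we write $\mathsf A=\mathsf A_{\mathsf T}$ and $\mathsf K=\mathsf K_{\mathsf T}$. When a further torus acts on a local model, we work equivariantly for its product with $\mathsf T$, and expand in its parameters $s$.

### 3.1. Quotients and their Fock spaces

Choose a cocharacter $\sigma$ of $\mathsf T$ with $Z^\sigma=Z^{\mathsf T}$, and a linearised ample line bundle. Its $\sigma$-weights on the fixed components are the *critical values*; we order them along the flow. For a non-critical $c\in\mathbb Q$, the quotient $D_c=[Z^{\rm ss}(c)/\sigma]$ is a smooth Calabi–Yau orbifold of dimension four.

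Let $F$ be the fixed locus at one critical value and $U$ the semistable locus there. Let $U_+$ and $U_-$ consist of the points flowing out of and into $F$. The adjacent quotients and their compact exceptional loci are
$$D_\pm=[(U\smallsetminus U_\mp)/\sigma],\qquad P_\pm=[(U_\pm\smallsetminus F)/\sigma].$$
We have $D_-\smallsetminus P_-=D_+\smallsetminus P_+$.

For a quotient $D$ and $r\in\mathbb Q_{>0}$, let $D^{[r]}\subset D^{\mathsf T}$ be the locus whose isotropy group contains $e^{2\pi ir}$. Define the graded-symmetric algebra
$$\mathcal F(D)=\operatorname{Sym}\bigoplus_{r>0}H_c^*(D^{[r]},\mathbb Q),$$
where the summand $r$ has *degree* $r$. We extend scalars as needed.

A *connected kernel* $\kappa$ between two quotients is a symmetric collection of Borel–Moore classes on products of the spaces $D^{[r]}$. The factors are divided into inputs and outputs, and the supports are proper over each factor. Then $\exp\kappa$ is the kernel of an operator between Fock spaces. By Wick's formula, the connected kernel of a composite is a sum over connected graphs.

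### 3.2. The cut formula

**Proposition 3.1.** *There is an operator $W_F:\mathcal F(D_-)\to\widehat{\mathcal F}(D_+)$ for each critical value, with coefficients in $\mathsf A$ and graded by curve classes in $F$, such that the following hold.*

1. *The disconnected series of $Z$ is $\langle0|W_{F_l}\cdots W_{F_1}|0\rangle$. The class $\beta$ is determined by the classes in the $F_i$ and the degrees of the intermediate states. Finitely many terms contribute to each $\beta$.*
2. *The connected kernel of $W_F$ consists of classes on products of $P_\pm$, together with one correspondence $\Gamma^r$ from $D_-^{[r]}$ to $D_+^{[r]}$ for each $r$. Away from $P_\pm$, the latter is the identity.*
3. *The operator $W_F$ is defined by $U$ alone. If $U$ is a sum of line bundles over a toric $F$, its $\mathsf S$-localisation is the contraction of the vertices (2.1) along the edges in $F$, with each open leg rescaled by a half-edge factor. These factors are products of powers of the forms (2.2), and the two halves of an edge multiply to its edge term.*

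*Proof.* For non-critical $c$, consider $[(Z\times\mathbb C^2)^{\rm ss}/\mathbb C^\times]$, where $\mathbb C^\times$ acts by $(\sigma,1,-1)$. The product of the two coordinates makes this a degeneration of $Z$ into two pieces meeting along $D_c$ [Le]. Its $\sigma$-fixed locus is $(Z^\sigma\times\mathbb C)\sqcup D_c$.

Call a $\sigma$-fixed stable map *vertical* if each component lying in $D_c$, or in an expansion along $D_c$, projects to a point of $D_c$. This condition is open and closed, and it holds on the general fibre. We apply the degeneration formula [Li, AF] to the vertical locus. We do this for one value $c$ in each interval bounded by critical values, including the two unbounded intervals.

The isotropy groups of $D_c$ act faithfully on its normal bundle. A contact order $r$ therefore determines its twisted sector, and localisation to $D_c^{\mathsf T}$ gives the state space $\mathcal F(D_c)$. The two outermost pieces contain no complete vertical curves, so they contribute the vacuum.

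By relative localisation [GV], each inner piece contributes $R_+W_FR_-$. Here $W_F$ collects the maps with unexpanded target, and $R_\pm$ are rubber terms depending only on $D_\pm$.

For a piece without fixed components the contribution is $R_+R_-$. It is idempotent by degeneration. It is also unipotent for the filtration by the Euler characteristic of the punctured domain. Hence it is the identity, and the rubber terms on the two sides of each $D_c$ cancel.

The degree of a linearised line bundle on a vertical map is computed from its degrees on the $F_i$ and its weights at the ends of the orbits. Applying this to all line bundles, and to an ample one, completes (1).

A connected unexpanded map is of one of two kinds. The first is a cover of an orbit, possibly broken at $F$ with equal contact orders on the two sides. These maps form $\Gamma^r$. The second is a map to $F$, possibly a single point, with covers of half-orbits attached. Its contact points lie in $P_\pm$. This proves (2).

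Localising these loci further under $\mathsf S$ gives (3). The last assertion there is part (1) for a single toric edge. ∎

## 4. The descent operator

Put $\mathsf B=\mathsf A\otimes_{\mathsf K}\mathsf A$, and write $a'=a\otimes1$ and $a''=1\otimes a$. We apply this notation coefficientwise to series in $s$ and to cohomology classes. Since $\mathsf B$ is free over either copy of $\mathsf A$, non-zero elements of $\mathsf A[[s]]$ are not zero divisors in $\mathsf B[[s]]$.

### 4.1. Definition at a fixed point

A point $p\in D^{\mathsf T}$ is a one-dimensional orbit of $\mathsf T$. Let $\ker\chi_0$ be its stabiliser, with $w=\langle\chi_0,\sigma\rangle>0$. The isotropy group of $p$ has order $w$. The stabiliser acts on the normal space through characters $\chi_1,\dots,\chi_4$, defined modulo $\chi_0$. We call $(\chi_0;\ \chi_j\bmod\chi_0)$ the *type* of $p$.

Choose representatives with $\sum_{i=0}^4\chi_i=0$. They define a flag $f$ and a homomorphism $\mathsf T\to\mathsf S$, with $\hat\epsilon_i=\chi_i+s_i$. Put
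$$a_j=\langle\chi_j,\sigma\rangle,\qquad h=s_0/w,\qquad t_j=s_j-a_jh.$$
Then $\sum t_j=0$. The variables $h,t_j$ are unchanged under $\epsilon_j\mapsto\epsilon_j+n_j\epsilon_0$. In a toric quotient, the $t_j$ are the tangent weights at $p$, and $h$ is the weight of the line bundle of the $\mathbb C^\times$-torsor over $D$.

Call $j$ *resonant* if $\chi_j\in\mathbb Q\chi_0$. The resonant forms are the multiples of the corresponding $t_j$.

Let $\mathcal F_p$ be the localised Fock space at $p$. It is generated by the point classes of degree one on the $D^{[r]}$, for $r\in\frac1w\mathbb Z_{>0}$. By Proposition 3.1(3), $\mathcal F_p$ is identified with the Fock space of any outgoing flag of this type, and with the dual of that of any incoming flag. By Proposition 2.3(1), all these identifications give the same $\mathsf k$-form.

Let $C$ be the matrix of a basis of this form, as in Proposition 2.3(2), and set
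$$G_p=\hat C''\,(\hat C')^{-1}.$$
A change of basis has entries in $\mathsf k$, and its two expansions agree. So $G_p$ depends only on the type, and is symmetric under permutations of the indices $j$ which preserve the type. It fixes the vacuum and preserves the degree. The entries of $G_p^{\pm1}$ lie in $\mathsf B[[h,t]]$ with the resonant $t_j$ inverted.

**Proposition 4.1.** *Let $U$ be a sum of line bundles over a toric $F$. After $\mathsf S$-localisation,*
$$\Big(\bigotimes_{p\in D_+^{\mathsf S}}G_p\Big)W_F'=W_F''\Big(\bigotimes_{p\in D_-^{\mathsf S}}G_p\Big).\tag{4.1}$$

*Proof.* By Propositions 3.1(3) and 2.3(1), we have $W_FC_-=C_+M$, where $C_\pm$ are the tensor products of the matrices $C$ and $M$ has entries in $\mathsf k$. Expand this identity and use $\hat M'=\hat M''$. ∎

### 4.2. Poles

We will use the following spanning criterion twice.

**Lemma 4.2.** *Let $v(x,y)=\sum_{g\ge0,\,m\ge1}v_{g,m}$ be a series in finitely many variables $x$ and countably many variables $y$. Suppose that $v_{g,m}$ has degree $m$ in these variables, and that its coefficients are homogeneous rational functions of degree $2g-2+m$ in the equivariant parameters.*

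*If the forms $\partial_yv_{0,2}|_{y=0}$ span the linear forms in $x$, then the $y$-coefficients of $e^v$ span the power series in $x$ modulo any monomial ideal of finite colength.*

*Proof.* Multiplication by $e^{-v(x,0)-v(0,y)}$ does not affect the claim. The remaining terms have non-negative equivariant degree, and the only one of degree zero is the bilinear part of $v_{0,2}$. The claim holds for the exponential of this bilinear form. Hence some maximal minor has a non-zero component of degree zero. ∎

Fix a list $\mathbf r$ of input and output degrees. Write the corresponding term of the connected kernel of $G_p$ as $c_p/w$ times the product of the point classes.

Call $N$ an *order* of $p$ if $N=\gcd(w,a_j:j\in J)$ for some set $J$ of resonant indices, possibly empty. Let $p|N$ be the type obtained by replacing $\chi_0$ with the character $N\chi_0/w$. It is the type of the nearby invariant orbits with isotropy of order $N$. The orders of $p|N$ are the orders of $p$ which divide $N$.

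**Proposition 4.3.** *Let $j$ be resonant, and put $N_j=\gcd(w,a_j)$.*

1. *If $N_j\mathbf r$ is not integral, then $c_p$ is regular along $t_j=0$.*
2. *If $N_j\mathbf r$ is integral, then $c_p$ has at most a simple pole along $t_j=0$, with the same residue as $c_{p|N_j}$.*

*Proof.* Take $j=1$. Choose the representatives $\chi_i$ so that $a=a_1$ lies in $[1,w]$ and $a_2,a_3,a_4$ are non-zero. Let $U=\mathbb C^5$ with these weights. Then $D_+$ contains the weighted projective line $P=\mathbb P(w,a)$, which joins $p$ to a second point $\tilde p$.

The subtorus $t_1=0$ fixes $P$, and its other fixed points in $D_\pm$ are isolated. Let $\mathcal O$ be the localisation of $\mathsf A[[s]]$ at the prime $(t_1)$. Consider the lattice
$$\mathcal L=\operatorname{Sym}_{\mathcal O}\bigoplus_rH_*^{\mathsf S}(P\cap D_+^{[r]})\otimes\mathcal O\ \subset\ \mathcal F_p\otimes\mathcal F_{\tilde p}.$$
Fixing the states on legs $2,3,4$ of $W_F$ gives vectors in $\mathcal L$, by localisation for this subtorus.

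*Step 1: these vectors span $\mathcal L$ up to any given degree.* By Nakayama's lemma we may restrict to $t_1=0$. We use leg $2$ only. Let $y$ be its variables and $x$ a homogeneous set of generators of $\mathcal L$.

The term of (2.1) with genus $g$ and $m$ legs has degree $2g-2-2m$. After rescaling the variables, the degree hypothesis of Lemma 4.2 holds.

Up to invertible half-edge factors, the bilinear term is $1/(\zeta+\epsilon_2/\nu)$. Here $\nu$ is the winding on leg $2$, and $\zeta$ is the tangent weight of the cover, a class on $P\cap D_+^{[r]}$. On $t_1=0$ the cohomology of this space is generated by $\zeta$, with relation $(\zeta-\epsilon_0/(rw))^e=0$. The exponent $e$ is $1$ for a point and $2$ for the whole line.

The values $\epsilon_0/(rw)$ are distinct. By uniqueness of partial fractions, the classes $1/(\zeta+\epsilon_2/\nu)$ for $\nu\ge1$ span the direct sum of any finite number of these cohomology rings. Lemma 4.2 applies.

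*Step 2: the lattice is preserved.* The poles of $G^{\pm1}$ on a leg $i\in\{2,3,4\}$ lie along combinations of $\epsilon_i$ and one other weight. None of these is proportional to $t_1$. By (4.1) and Step 1, $G_p\otimes G_{\tilde p}$ preserves $\mathcal L$, with scalars extended to $\mathsf B$.

Its kernel is then regular in the generators of $\mathcal L$, and so is the logarithm of its kernel. Thus
$$\frac{c_p}{w}[p]^{\otimes m}+\frac{c_{\tilde p}}{a}[\tilde p]^{\otimes m}\tag{4.2}$$
is a regular class on $\prod_i(P\cap D_+^{[r_i]})$, where $m$ is the length of $\mathbf r$. Here we used that the Euler classes of the directions normal to $P$ are invertible over $\mathcal O$.

If $N_1\mathbf r$ is not integral, one factor is the single point $p$, and the second term of (4.2) is absent. Integrating (4.2) then proves (1).

Otherwise every factor is $P$. Integrate (4.2) against $1$, and against a class which restricts to $t_1$ at $p$ and to $0$ at $\tilde p$. This shows that $c_p/w+c_{\tilde p}/a$ and $t_1c_p$ are regular. The tangent weight of $P$ at $\tilde p$ is $\tilde t_1=-(w/a)t_1$, so
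$$(t_1c_p)\big|_{t_1=0}=(\tilde t_1c_{\tilde p})\big|_{\tilde t_1=0}.$$
The remaining variables $h,t_2,t_3,t_4$ at $p$ and $\tilde p$ agree on this hyperplane.

*Step 3: the Euclidean algorithm.* If $a=w$, then $N_1=w$ and there is nothing more to prove. Otherwise repeat the argument at $\tilde p$, where the pair $(w,a)$ is replaced by $(a,w\bmod a)$. The process ends at $(N_1,N_1)$. It does not change the other characters modulo $N_1\chi_0/w$, so the final type is $p|N_1$. ∎

For an order $N$ of $p$, let $I_N$ be the set of resonant $j$ with $N\mid a_j$. Define $g_p$ recursively by
$$c_p=\sum_N\frac{g_{p|N}}{\prod_{j\in I_N}t_j},\tag{4.3}$$
where the sum runs over the orders $N$ of $p$ for which $N\mathbf r$ is integral.

**Corollary 4.4.** *Each $g_p$ is a power series in $h$ and $t$, with coefficients in $\mathsf B$.*

*Proof.* We use induction on $w$. Poles can occur only along resonant $t_j$. If $j\in I_w$, then $c_p$ and the terms with $N<w$ have at most simple poles there, so $g_p$ is regular.

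Suppose $j\notin I_w$, so that $N_j<w$. A term with $N<w$ can have a pole along $t_j$ only if $N\mid N_j$. If $N_j\mathbf r$ is not integral, there are no such terms and $c_p$ is regular. Otherwise these terms add up to $c_{p|N_j}$, whose pole cancels that of $c_p$. ∎

### 4.3. Definition on an arbitrary quotient

A *stratum* of $D$ is a connected component $Y$ of some $D^{[1/N]}$ whose general point has isotropy of order exactly $N$. It is smooth and closed, and its general points have a common type $p$.

Evaluate $g_p$ on $Y$ as follows. For $h$ take the first Chern class of the line bundle of the torsor. For the $t_j$ take the Chern roots of the eigenbundles of $T_D|_Y$. This is legitimate by the symmetry of $g_p$, and because $c_1(T_D)=0$. Denote the result by $g_Y\in H^*(Y,\mathsf B)$.

**Definition 4.5.** The *descent operator* $G(D)$ on $\mathcal F(D)\otimes\mathsf B$ has connected kernel $\sum_Y\Delta_*(g_Y\cap[Y])$. For each $\mathbf r$, the sum runs over the strata with $N\mathbf r$ integral, and $\Delta:Y\to\prod_iD^{[r_i]}$ is the diagonal.

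The operator $G(D)$ fixes the vacuum and preserves the degree. If $D$ is toric, the strata through a fixed point $p$ correspond to its orders $N$, and $I_N$ indexes their tangent directions. Formula (4.3) then says that $G(D)$ localises to $\bigotimes_pG_p$.

## 5. Crossing a fixed component

We want to prove
$$G(D_+)\,W_F'=W_F''\,G(D_-).\tag{5.1}$$
Different components at one critical value have disjoint exceptional loci, so we may treat them separately.

### 5.1. The defect

For given input and output degrees, let $E$ be the corresponding product of the compact spaces $P_\pm\cap D_\pm^{[r]}$.

**Proposition 5.1.** *The difference of the connected kernels of the two sides of (5.1) is the pushforward of a canonical class $\delta_F\in H_*(E,\mathsf B)$.*

*This class is unchanged if $U$ is replaced by the total space of the normal bundle $N$, or if $(F,N)$ is deformed. It lifts equivariantly to any further Calabi–Yau torus action on that total space.*

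*Proof.* Expand both sides by Wick's formula. The sums are finite, because $G$ preserves the degree.

Suppose that a graph contains a term of $W_F$ other than the $\Gamma^r$. That term is supported on $P_\pm$. The terms of $G$ are supported on diagonals, and $\Gamma^r$ relates points of $P_+$ only to points of $P_-$, and conversely. The refined intersection product of the graph is therefore a class on $E$.

Every other graph consists of one term $g_Y$, with a correspondence $\Gamma^r$ attached to each input on the left of (5.1), or to each output on the right. Strata contained in $P_\pm$ again give classes on $E$. The remaining strata of $D_-$ and $D_+$ correspond bijectively, and corresponding strata share a dense open subset $Y^\circ$.

For such a graph, the fibre product of $Y$ with the correspondences equals $Y^\circ$ away from $E$. Its refined cycle is thus the closure of $Y^\circ$ plus a unique cycle class supported over $E$.

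Pull the two integrands back to a common closure of $Y^\circ$. They are the same characteristic class of two collections of complexes, and these complexes are identified over $Y^\circ$. Their difference therefore has a canonical lift to cohomology supported over $E$, given by localised Chern characters [Fu, §18.1].

The sum of all these classes on $E$ is $\delta_F$. Each step is equivariant and can be carried out in a smooth family of pairs $(U,F)$. Such a family is equivariantly trivial, locally along $F$, so the construction commutes with restriction to fibres. The spaces $E$ form a smooth proper family, and $\delta_F$ is a flat section of their homology. Apply this to the deformation of $U$ to the normal cone of $F$, and to deformations of $(F,N)$. ∎

### 5.2. Toric components

**Proposition 5.2.** *If $(F,N)$ deforms to a toric variety with a sum of line bundles, then $\delta_F=0$. On the toric model the equivariant lift vanishes too.*

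*Proof.* By Proposition 5.1 we may work $\mathsf S$-equivariantly on the toric model. By Proposition 4.1 and Section 4.3, the pushforward of $\delta_F$ vanishes after localisation.

The equivariant homology of the smooth proper orbifold $E$ is free. The normal bundle of $E$ in the product of the $D_\pm^{[r]}$ has non-zero weights at every fixed point. Pushforward followed by localisation is therefore injective. ∎

### 5.3. Curves

**Proposition 5.3.** *If $F$ is a curve, then $\delta_F=0$.*

*Proof.* Each weight summand of $N$ is an iterated extension of line bundles. Scaling the extension classes deforms $N$ to $L_1\oplus\dots\oplus L_4$. The fibrewise Calabi–Yau torus now has rank three.

As in Proposition 5.2, it suffices to prove (5.1) after localising for this torus. Fix a degree $d$ over $F$. The kernels $\Theta_1,\Theta_2$ of the two sides become classes on products $F^m$. Each factor is labelled by a *leg*, meaning one of the four directions together with a winding number. By Proposition 5.2, $\Theta_1=\Theta_2$ when $F=\mathbb P^1$, for all degrees of the $L_i$ with sum $-2$.

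*Step 1: tests.* By deformation invariance, $\Theta_1-\Theta_2$ is invariant under the symplectic group of $H^1(F)$. Invariant classes on $F^m$ are spanned by products of diagonals and point classes, and the Poincaré pairing on them is perfect.

A *block* is a finite list of legs, together with the small diagonal on the corresponding factors, decorated by $1$ or by the point class. A *test* is a product of blocks. It suffices to show that $\Theta_1$ and $\Theta_2$ agree on all tests.

*Step 2: degeneration.* The stable part of $W_F$ is the Gromov–Witten theory of $F$ twisted by $N$, with an insertion $1/(\zeta-\psi)$ for each leg. Its unstable parts, its half-edge factors and the kernels of $G$ are all diagonals decorated by functions of the $c_1(L_i)$.

Pair $\Theta_i$ with a test. Each connected cluster of test blocks and decorated diagonals collapses to one decorated diagonal. A loop in the cluster contributes $c_1(T_F)=-\sum c_1(L_i)$. Thus $\Theta_i$ is a combination of twisted invariants of $F$ with diagonal insertions. The combination is multiplicative over clusters and does not depend on $(F,N)$.

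Now degenerate $F$ to a nodal curve, extending the $L_i$ so that their product is the dualising sheaf. Apply the degeneration formula [Li, BP], with relative diagonals as in [PP]. Each cluster goes to one component.

It follows that each $\Theta_i$ has a relative version satisfying the degeneration formula, with a state space of rank $p(d)$ at each node. Blocks decorated by a point may be placed on any chosen component. To handle the other blocks $b$, adjoin formal variables $\theta_b$ and insert $\exp\sum\theta_bb$ on every component.

*Step 3: caps.* Consider $\mathbb P^1$ relative to a point, with degrees $(-1,0,0,0)$, and set $\theta=0$. Test it only with single incoming legs decorated by points. On these tests $G(D_+)$ does not contribute, so $\Theta_1$ is the twisted relative theory itself.

The genus zero term with one leg and one relative part $\nu$ is, up to a half-edge factor, a polynomial in $1/\zeta$. Its degree is exactly $\nu$, because the invariant $\langle\tau_{\nu-1}(\mathrm{pt})\,|\,\nu\rangle$ is non-zero [OP]. As the winding of the leg varies, these polynomials are linearly independent. After rescaling the variables, Lemma 4.2 shows that these caps span the state space.

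Choose $p(d)$ tests giving a basis. Their Gram matrix is invertible, after inverting non-zero elements of the first copy of $\mathsf A[[s]]$. It remains invertible when the $\theta_b$ are restored. Its entries are invariants of the closed curve $\mathbb P^1$, so it is the same matrix for $\Theta_1$ and $\Theta_2$. The same tests therefore give a basis for $\Theta_2$.

Finally, degenerate $F$ to a nodal curve with smooth rational components. At each node, insert this basis and the inverse Gram matrix. This expresses $\Theta_1$ and $\Theta_2$, by one and the same formula, in terms of their values on closed rational curves. Those values agree. ∎

### 5.4. Conclusion

**Theorem 5.4.** *If all fixed components of $Z$ are admissible, then $\mathsf{GW}_\beta(Z,\mathsf T)\in\mathsf K$ for all $\beta\neq0$.*

*Proof.* By Propositions 5.1–5.3, the identity (5.1) holds at every critical value. It holds separately for each curve class in $F$ and each pair of input and output degrees. Since $G$ fixes the vacuum and preserves the degree, we obtain
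$$\langle0|W_{F_l}'\cdots W_{F_1}'|0\rangle=\langle0|W_{F_l}''\cdots W_{F_1}''|0\rangle$$
in each class $\beta$.

By Proposition 3.1(1), each disconnected series $a\in\mathsf A$ thus satisfies $a\otimes1=1\otimes a$. Applying a $\mathsf K$-linear retraction $\mathsf A\to\mathsf K$ to the second factor gives $a\in\mathsf K$. The connected series are polynomials in the disconnected ones. ∎

*Proof of Corollary B.* Let $\mathsf K_0\subset\mathsf A$ be the field of rational functions in the square roots of the characters of $\mathsf T$, embedded by the Chern character. Suppose that a basic series $f$ is rational. Let $\Pi$ be a product of linear forms in $s$ with $\Pi\hat f\in\mathsf A[[s]]$.

Then $b\,\Pi\hat f=a$ for some $a,b\in\mathsf K_0[[s]]$ with $b\ne0$. Applying a $\mathsf K_0$-linear retraction of $\mathsf A$ to the coefficients shows that $\Pi\hat f\in\mathsf K_0[[s]]$. Hence $\mathsf K\subset\mathsf K_0$, and (1) follows from Theorem 5.4.

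Under the hypothesis of (2), the generators of $\mathsf K$ are germs of meromorphic functions on $\operatorname{Lie}\mathsf T$. Such germs form a field, so (2) follows as well. ∎

## References

[AF] D. Abramovich, B. Fantechi, Orbifold techniques in degeneration formulas, *Ann. Sc. Norm. Super. Pisa* 16 (2016).

[BS] A. Brini, Y. Schuler, Refined Gromov–Witten invariants, arXiv:2410.00118.

[BG] J. Bryan, A. Gholampour, Root systems and the quantum cohomology of ADE resolutions, *Algebra Number Theory* 2 (2008).

[BP] J. Bryan, R. Pandharipande, The local Gromov–Witten theory of curves, *J. Amer. Math. Soc.* 21 (2008).

[Fu] W. Fulton, *Intersection theory*, 2nd ed., Springer, 1998.

[GPS] A. Giacchetto, R. Pandharipande, Y. Schuler, Membranes and maps, arXiv:2609.02409.

[GP] T. Graber, R. Pandharipande, Localization of virtual classes, *Invent. Math.* 135 (1999).

[GV] T. Graber, R. Vakil, Relative virtual localization and vanishing of tautological classes on moduli spaces of curves, *Duke Math. J.* 130 (2005).

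[HS] D. Holmes, Y. Schuler, Experiments with membranes, maps and sheaves, arXiv:2609.03152.

[Le] E. Lerman, Symplectic cuts, *Math. Res. Lett.* 2 (1995).

[Li] J. Li, A degeneration formula of GW-invariants, *J. Differential Geom.* 60 (2002).

[LLLZ] J. Li, C.-C. M. Liu, K. Liu, J. Zhou, A mathematical theory of the topological vertex, *Geom. Topol.* 13 (2009).

[MOOP] D. Maulik, A. Oblomkov, A. Okounkov, R. Pandharipande, Gromov–Witten/Donaldson–Thomas correspondence for toric 3-folds, *Invent. Math.* 186 (2011).

[MM] A. Mustaţă, A. Mustaţă, Gromov–Witten invariants for varieties with $\mathbb C^*$ action, preprint (2015).

[NO] N. Nekrasov, A. Okounkov, Membranes and sheaves, *Algebr. Geom.* 3 (2016).

[OP] A. Okounkov, R. Pandharipande, Gromov–Witten theory, Hurwitz theory, and completed cycles, *Ann. of Math.* 163 (2006).

[PP] R. Pandharipande, A. Pixton, Gromov–Witten/Pairs correspondence for the quintic 3-fold, *J. Amer. Math. Soc.* 30 (2017).

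[Pa] J. Pardon, Universally counting curves in Calabi–Yau threefolds, arXiv:2308.02948.

[Sc] Y. Schuler, Gromov–Witten invariants and membrane indices of fivefolds via the topological vertex, arXiv:2603.24256.

[Th] M. Thaddeus, Geometric invariant theory and flips, *J. Amer. Math. Soc.* 9 (1996).
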